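\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs,fullpage,hyperref}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ssd}{\operatorname{ssd}_\ell}
\newcommand{\gssd}{\operatorname{gssd}_\ell}
\newcommand{\nsd}{\operatorname{nsd}_\ell}
\newcommand{\gnsd}{\operatorname{gnsd}_\ell}
\newcommand{\cd}{\operatorname{cd}_\ell}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\sd}{\mathsf s}
\newcommand{\nd}{\mathsf n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathscr X}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Splitting cohomology classes over semiglobal fields via nodal curves}
\author{Claude}
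\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a complete discretely valued field whose residue field $k$ has characteristic different from a prime $\ell$. We determine, up to one factor of $\ell$, the best uniform bound for the index of classes in $H^i(F,\mu_\ell^{\otimes i-1})$ as $F$ ranges over the one-variable function fields over $K$, and likewise for finite collections of classes. The answer is the corresponding bound for nodal curves over $k$. As a consequence, the additive constant in the theorem of Harbater, Hartmann and Krashen on collections drops from $2$ or $3$ to its optimal value $1$. Over higher rank complete discretely valued fields, each step after the first costs at most one factor of $\ell$. This replaces exponents that are quadratic in the rank by linear ones, and gives exact values in several cases.
\end{abstract}

\maketitle

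\section{Introduction}

Over a global field, any finite number of Brauer classes of prime period $\ell$ have a common splitting field of degree $\ell$. Over fields of higher dimension larger degrees are needed, and one hopes that each added dimension costs just one more factor of $\ell$. Consider a \emph{semiglobal field} $F$, i.e., a finite extension of $K(x)$ for a complete discretely valued field $K$, and suppose that $\ell$ is invertible in the residue field $k$. For a single Brauer class over $F$, bounds of the expected shape are due to Saltman \cite{Sal97} for $p$-adic $K$, and to Lieblich \cite{Lie11} and Harbater, Hartmann and Krashen \cite{HHK09} in general. For finite sets of Brauer classes, weaker bounds were found by Parimala and Suresh \cite{PS15} and improved by Gosavi \cite{Gos19}.

Higher degrees were treated in \cite{HHK23}. The \emph{index} of a finite set of classes in $H^i(E,\mu_\ell^{\otimes i-1})$ is the greatest common divisor of the degrees of the finite extensions of $E$ that split all of them. Let $\gssd^i(E)$ be the least $n\le\infty$ such that this index divides $\ell^n$ for every finite set of classes over every finite extension of $E$. Define $\ssd^i(E)$ in the same way using single classes. By \cite[Theorem~2.9]{HHK23},
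\begin{equation}\label{old}
\gssd^i(F)\le \gssd^i(k)+\gssd^i(k(x))+\varepsilon,
\end{equation}
and similarly for $\ssd^i$, where $\varepsilon=2$ for odd $\ell$ and $\varepsilon=3$ for $\ell=2$. Given a tower $k=k_0,k_1,\dots,k_r$ in which $k_j$ is complete discretely valued with residue field $k_{j-1}$, iterating \eqref{old} gives a bound over $k_r$ that is quadratic in $r$. The authors of \cite{HHK23} ask how these invariants really grow. Since then, Wang \cite{Wan23} has extended \eqref{old} to excellent henselian $K$, and Dijols, Parimala, Sujatha and Ure \cite{DPSU} have shown that period equals index in the top degree $i=\cd(k)+2$. For the field $K$ itself when $\ell=\operatorname{char}(k)$, see \cite{Dut26}.

We prove the following, for every $i\ge2$ and every field $k$ of characteristic different from $\ell$ (see Theorem~\ref{rank}).

\begin{thmA}
Let $F$ be a one-variable function field over $k_r$. Then
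\begin{align*}
\gssd^i(F)&\le \gssd^i(k)+\gssd^i(k(x))+r,\\
\ssd^i(F)&\le \ssd^i(k)+\ssd^i(k(x))+r+1.
\end{align*}
If $\cd(k)<i$, or if $k$ is complete discretely valued with residue characteristic different from $\ell$, then
\[\gssd^i(F)\le\gssd^i(k(x))+r\qquad\text{and}\qquad\ssd^i(F)\le\ssd^i(k(x))+r.\]
\end{thmA}

In particular \eqref{old} holds with $\varepsilon=1$. For each $r$ there are fields for which the first inequality is an equality (Proposition~\ref{exact}). Theorem~A comes from a two-sided result. We introduce invariants $\nsd^i(k)$ and $\gnsd^i(k)$ that measure the splitting of classes on \emph{nodal} curves over $k$, and show in Theorem~\ref{main}:

\begin{thmB}
For every complete discretely valued field $K$ with residue field $k$,
\[\gnsd^i(k)\ \le\ \gssd^i(K(x))\ =\ \gnsd^i(K)\ \le\ \gnsd^i(k)+1.\]
The same holds with $\nsd^i$ and $\ssd^i$ in place of $\gnsd^i$ and $\gssd^i$.
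\end{thmB}

One would like the last assertion of Theorem~A to hold for every $k$. We have not been able to decide this. Theorem~B reduces it, up to one unit, to a question about curves over $k$. Also, for single classes with $\ell$ odd, $r=1$ and $k$ general, the explicit bound in Theorem~A is the same as the one in \cite{HHK23}; and for single Brauer classes \cite{HHK09} does better than both.

The proof of \eqref{old} first splits all the ramification, and then splits the classes separately along the components and at the closed points of the closed fiber of a model. We remove only the ramification along the closed fiber, using an $\ell$-th root of a local equation as in \cite{DPSU}. We then patch integral combinations of splitting fields, which have to match only at the nodes. For the reverse inequalities, we smooth a nodal curve and cut a splitting cover of the smoothing back apart. We rely throughout on patching over fields \cite{HH10} and on the cohomological results of \cite{HHK14}. Patching was applied to zero-cycles in \cite{HHKPS} and \cite{CHHKPS}, and smoothing nodes by patching is a familiar device (see \cite{HS99}). Our matching condition is modeled on the admissible covers of Harris and Mumford \cite{HM82}.

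\section{Uniform bounds on smooth and nodal curves}

In this section we define the nodal invariants and state the main theorem.

Fix a prime $\ell$ and an integer $i\ge2$. All fields, including the residue fields of complete discretely valued fields, have characteristic different from $\ell$. Indices are powers of $\ell$ \cite[Lemma~2.3]{HHK23}, so $\ssd^i$ and $\gssd^i$ do not change when $\mu_\ell$ is adjoined. We therefore assume that all fields contain $\mu_\ell$; the nodal invariants of a general field $k$ are by definition those of $k(\mu_\ell)$.

We write $G_E$ for the absolute Galois group of $E$, put $H^n(E)=H^n(E,\Z/\ell\Z)$, and denote the class of $a\in E^\times$ by $(a)\in H^1(E)$. Recall that $(a)(a)=(a)(-1)$. By Witt's theorem, each class over a henselian discretely valued field with uniformizer $x$ is uniquely of the form $\beta+(x)\gamma$, where $\beta$ and $\gamma$ come from the residue field.

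A \emph{family} over $E$ is a finite tuple $B$ of elements of $H^i(E)$. By the norm residue theorem \cite{Voe11}, we can write $B=\Phi(f_1,\dots,f_m)$, meaning that each member is a specified sum of $i$-fold products of classes $(f_j)$, with $f_j\in E^\times$. A \emph{splitting algebra} is an \'etale $E$-algebra over which $B$ vanishes. Splitting fields are taken to be finite and separable, which does not affect the index.

\begin{defn}
Given $B$, let $Z(E)$ be the free abelian group on the isomorphism classes of splitting fields over $E$. The group of \emph{cycles} $C(E)$ is its quotient by the relations $[L']=[L':L][L]$, for splitting fields $L\subseteq L'$.
\end{defn}

A splitting algebra defines an element of $Z(E)$, namely the sum of its factors. The degree map $C(E)\to\Z$ has image $\ind(B)\Z$. Computing the class of a tensor product in two ways gives
\begin{equation}\label{swap}
\deg(z')\,z=\deg(z)\,z'\qquad\text{for }z,z'\in C(E).
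\end{equation}
Base change defines restriction maps for all field extensions. For $E'/E$ finite separable, viewing an $E'$-algebra as an $E$-algebra defines a transfer $C(E')\to C(E)$, compatible with base change. The group $C$ commutes with increasing unions of fields. It is unchanged by extensions that preserve the absolute Galois group. For a finite product of fields we take the product of the groups, and say that a cycle has degree $N$ if each of its components does.

Let $\Lambda$ be a henselian discretely valued field with residue field $\bar\Lambda$, and let $B$ be unramified. Then unramified lifting is an isomorphism
\begin{equation}\label{lift}
C(\bar\Lambda)\cong C(\Lambda).
\end{equation}
Indeed, if $M$ splits $B$, then so does its maximal unramified subextension $M_0$, by Witt's theorem; and $[M]\mapsto[M:M_0][\bar M_0]$ is the inverse.

We next describe the cycles near a point of ramification. Fix a field $\kappa$ and tuples $\beta$ in $H^i(\kappa)$ and $\gamma$ in $H^{i-1}(\kappa)$ of the same length. Let $T=T(\kappa,\beta,\gamma)$ be the abelian group with the following generators, where $\lambda/\kappa$ is finite separable and the data are taken up to isomorphism:
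\begin{align*}
\gen\lambda&\quad\text{if }\beta_\lambda=0\text{ and }\gamma_\lambda=0,\\
\gen{\lambda,u}&\quad\text{if }u\in\lambda^\times/\lambda^{\times\ell}\text{ and }\beta_\lambda=(u)\gamma_\lambda.
\end{align*}
The relations, imposed whenever the right side is defined, are
\[\gen{\lambda'}=[\lambda':\lambda]\gen\lambda,\qquad\gen{\lambda',u}=[\lambda':\lambda]\gen{\lambda,u},\qquad\gen{\lambda,u}=\ell\gen\lambda.\]

A \emph{chart} for a family $B$ over a field $\Omega$ is a pair $(R,x)$, where $R\subseteq\Omega$ is a henselian local ring with residue field $\kappa$ and $x\in\Omega^\times$, such that $B=\beta+(x)\gamma$. Here $\beta,\gamma$ are pulled back along $G_\Omega\to\pi_1(R)=G_\kappa$, and $R=\kappa$ is allowed. Let $R_\lambda$ be the finite \'etale $R$-algebra lifting $\lambda$, and let $\tilde u\in R_\lambda^\times$ lift $u$. Sending the generators of $T$ to the splitting algebras
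\[\Omega_\lambda=\Omega\otimes_RR_\lambda\qquad\text{and}\qquad\Omega_{\lambda,u}=\Omega_\lambda[\sqrt[\ell]{\tilde ux}]\]
defines a homomorphism $e_x:T\to C(\Omega)$. It commutes with restriction, and depends on $x$ only modulo $\ell$-th powers.

The ring $R$ and the $\ell$-power roots of $x$ define a homomorphism $G_\Omega\to\Pi:=\Z_\ell(1)\rtimes G_\kappa$. We call the chart \emph{tight} if this map is onto and its kernel has order prime to $\ell$. This holds in the following two cases.
\begin{enumerate}
\item[(T1)] $\Omega$ is henselian discretely valued, its valuation ring dominates $R$ and has residue field $\kappa$, and $x$ has valuation $\pm1$.
\item[(T2)] $R=\kappa$ is a complete discretely valued field with uniformizer $\pi$. Its valuation extends to a henselian valuation on $\Omega$ with the same residue field, whose value group is free on the values of $\pi$ and $x$.
\end{enumerate}
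Indeed, in both cases each $\Omega_\lambda$ is a field of the same kind, in which $x$ is not an $\ell$-th power. This gives surjectivity. The fixed field of the kernel is henselian, with separably closed residue field and $\ell$-divisible value group, so the kernel has order prime to $\ell$.

\begin{lem}\label{tight}
For a tight chart, $e_x:T\to C(\Omega)$ is an isomorphism.
\end{lem}

\begin{proof}
The open subgroups of the quotient $\mu_\ell\times G_\kappa$ of $\Pi$ correspond to the fields $\Omega_\lambda$ and $\Omega_{\lambda,u}$, for arbitrary $\lambda$ and $u$. Given a splitting field $M$, let $M_0\subseteq M$ be the field that corresponds to the image of $G_M$. We claim that $M_0$ comes from a generator $\gen{M_0}$ of $T$.

Let $H$ be the image of $G_M$ in $\Pi$. The family $B$ is inflated from $\Pi$, and $H^i(H,\Z/\ell\Z)\to H^i(M)$ is bijective. So the claim depends only on $H$, and we may take $\Omega=\kappa((x))$ and $M=\Omega_\lambda(\sqrt[e]{ux})$ with $e$ a power of $\ell$. If $e=1$, Witt's theorem gives $\beta_\lambda=0$ and $\gamma_\lambda=0$. If $e>1$, then $B_M$ is the unramified family $\beta-(u)\gamma$, which must therefore vanish over $\lambda$. This proves the claim.

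Inclusions between the fields $M_0$ give the relations of $T$. Hence $[M]\mapsto[M:M_0]\gen{M_0}$ is well defined on $C(\Omega)$, and it is inverse to $e_x$.
\end{proof}

\begin{defn}
A \emph{nodal family} over $k$ consists of a finite product $E$ of one-variable function fields over $k$, a family $B$ over $E$, and finitely many disjoint pairs $(v,v')$ of distinct places of $E/k$, called \emph{nodes}. Each node comes with a $k$-isomorphism between its two residue fields, both then denoted by $\kappa$, and with uniformizers $x,x'$ of the completions $E_v,E_{v'}$. We require that
\[B=\beta+(x)\gamma\ \text{ over }E_v\qquad\text{and}\qquad B=\beta+(1/x')\gamma\ \text{ over }E_{v'}\]
for the same $\beta,\gamma$ over $\kappa$.

By Lemma~\ref{tight}, applied to $e_x$ and $e_{1/x'}$, a cycle $z\in C(E)$ has \emph{germs} $z_v,z_{v'}\in T(\kappa,\beta,\gamma)$. It is \emph{admissible} if $z_v=z_{v'}$ at each node. The \emph{nodal index} is the least $N>0$ for which there is an admissible cycle of degree $N$.
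\end{defn}

The nodal index divides the degree of every admissible cycle. It is a power of $\ell$, because $\ell^m$ times the class of $E[\sqrt[\ell]{f_1},\dots,\sqrt[\ell]{f_m}]$ is admissible by \eqref{swap}.

\begin{defn}
The \emph{generalized nodal splitting dimension} $\gnsd^i(k)$ is the least $n\le\infty$ such that the nodal index of every nodal family over $k$ divides $\ell^n$. The \emph{nodal splitting dimension} $\nsd^i(k)$ is defined in the same way using families with one member.
\end{defn}

To treat both versions together, we let $(\sd,\nd)$ stand for either $(\ssd^i,\nsd^i)$ or $(\gssd^i,\gnsd^i)$. Neither $\sd$ nor $\nd$ increases under finite extensions. Families without nodes show that $\sd(k(x))\le\nd(k)$. The following theorem is proved in Section~\ref{proofsec}.

\begin{thm}\label{main}
Let $K$ be a complete discretely valued field with residue field $k$.
\begin{enumerate}
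\item[(a)] $\nd(k)\le\sd(K(x))=\nd(K)\le\nd(k)+1$.
\item[(b)] $\gssd^{i+1}(K(x))\le\gnsd^i(k)$.
\item[(c)] $\gnsd^i(k)\le\gssd^i(k)+\gssd^i(k(x))$, and $\nsd^i(k)\le\ssd^i(k)+\ssd^i(k(x))+1$.
\item[(d)] If $\cd(k)<i$, or if $k$ is complete discretely valued, then $\nd(k)=\sd(k(x))$.
\end{enumerate}
\end{thm}

Both values allowed by (a) occur. If $\cd(k)=i-2$, then $\nd(k)=0$ and $\sd(K(x))=1$. If $k=\mathbb R$, $\ell=2$ and $i\ge3$, then both equal $1$. We know of no field $k$ with $\nd(k)\ne\sd(k(x))$.

\section{Patching of cycles}

Let $K$ be a complete discretely valued field with valuation ring $\OO_K$ and uniformizer $t$. Let $F$ be a one-variable function field over $K$, and let $\X$ be a normal projective model of $F$ over $\OO_K$, with reduced closed fiber $X$. We use the fields of \cite[Section~3]{HHK23}. For any point $P\in X$, the fraction field of $\widehat\OO_{\X,P}$ is denoted by $F_P$. A \emph{branch} $\wp$ at a closed point $P$ is a height one prime of $\widehat\OO_{\X,P}$ containing $t$, and $F_\wp$ is the completion of $F_P$ at $\wp$. For an irreducible affine open $U\subset X$, we obtain $F_U$ by completing $t$-adically the ring of functions regular along $U$ and taking fractions.

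Let $\mathcal P$ be a finite set of closed points that meets every component of $X$ and contains its singular points. Let $\mathcal U$ be the set of components of $X\smallsetminus\mathcal P$. We need the following known facts.
\begin{enumerate}
\item[(P1)] \'Etale algebras over the fields $F_\xi$, for $\xi\in\mathcal P\cup\mathcal U$, together with isomorphisms between them over the fields $F_\wp$, are induced by an \'etale $F$-algebra (\cite[Theorem~7.1(iii)]{HH10}, \cite[Proposition~3.3]{HHK15}).
\item[(P2)] For an \'etale $F$-algebra $L$ and $n\ge2$, the sequence
\[0\to H^n(L)\to\prod_\xi H^n(L\otimes F_\xi)\to\prod_\wp H^n(L\otimes F_\wp)\]
is exact. See \cite[Theorem~3.1.3]{HHK14}, with Shapiro's lemma, and \cite[Theorem~3.1.5]{HHK14}, applied to the factors of $L$.
\item[(P3)] As $U$ runs over the neighborhoods of a generic point $\eta$ of $X$, the union of the fields $F_U$ is henselian discretely valued with completion $F_\eta$ \cite[Lemma~3.2.1]{HHK14}.
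\item[(P4)] For a closed point $P$, let $F_P^h$ be the fraction field of the henselization $\OO^h_{\X,P}$. By Artin approximation \cite[Theorem~1.10]{Art69}, polynomial equations over $F_P^h$ that are solvable in $F_P$ are solvable in $F_P^h$. Hence $F_P^h$ is the algebraic closure of $F$ in $F_P$, and $H^n(F_P^h)\to H^n(F_P)$ is injective.
\end{enumerate}
We write $F_\wp^h$ for the completion of $F_P^h$ at $\wp$. If $\wp$ lies on the component with generic point $\eta$, then $F_\eta\subset F_\wp^h\subset F_\wp$. The residue field of $F_\wp^h$ is a henselization of the function field $\kappa(\eta)$.

\begin{lem}\label{approx}
Let $B$ be a family over a field $E$, and let $E_1,\dots,E_n$ be the completions of $E$ at distinct discrete valuations.
\begin{enumerate}
\item[(a)] Every splitting field over $E_j$ is a factor of $D\otimes E_j$ for some splitting field $D$ over $E$.
\item[(b)] Let $z\in C(E)$, and let $z_j\in Z(E_j)$ represent its restrictions. Then some representative of $z$ in $Z(E)$ restricts to $z_j$ for all $j$.
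\end{enumerate}
\end{lem}

\begin{proof}
(a) The given field is the completion of a splitting field over the henselization of $E$. The latter is separable algebraic over $E$, and any large enough finite subextension $D$ will do.

(b) It suffices to realize one relation $[M']-d[M]$ over $E_1$, where $d=[M':M]$, by a relation over $E$ that restricts to zero in $Z(E_j)$ for $j>1$. Choose $D$ for $M$ as in (a). \'Etale algebras of degree $d$ can be prescribed at finitely many completions of a field \cite[Lemma~3.1]{HHK23}. So there is an \'etale $D$-algebra $D'$ of degree $d$ that induces $M'$ over $M$, and is a product of copies of the base over every other factor of the algebras $D\otimes E_j$. Take $[D']-d[D]$.
\end{proof}

\begin{prop}\label{patch}
Let $B$ be a family over $F$. Suppose given $z_\eta\in C(F_\eta)$ for each generic point $\eta\in X$ and $z_P\in C(F_P^h)$ for each closed point $P\in X$, and suppose that these agree in $C(F_\wp^h)$ for each branch $\wp$. Let $S$ be a finite set of closed points. Then there is a cycle $z\in C(F)$ that restricts to each $z_\eta$, and agrees with $z_P$ in $C(F_P)$ for each $P\in S$.
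\end{prop}

\begin{proof}
Lemma~\ref{approx}(a) applies to $F_\eta/F$, and its proof applies to $F_P^h/F$. So finitely many elements of the groups $Z(F_\eta)$ and $Z(F_P^h)$ can be made effective by adding a single splitting algebra defined over $F$. We are free to add such an algebra to all the data, since it can be subtracted at the end.

Thus we may assume that each $z_\eta$ is the class of a splitting algebra $L_\eta$. By (P3), $L_\eta$ is induced by a splitting algebra $L_U$ over $F_U$ for a small enough neighborhood $U$ of $\eta$. We may take these sets to form a collection $\mathcal U$ as above, with $S\subseteq\mathcal P$.

For $P\in\mathcal P$, apply Lemma~\ref{approx}(b) to $F_P^h$. It gives a representative of $z_P$ whose image in each $Z(F_\wp^h)$ is $[L_\eta\otimes F_\wp^h]$. After adding another algebra defined over $F$ to all the data, these representatives are splitting algebras $L_P$. Now $L_P$ and $L_U$ become isomorphic over $F_\wp$ for every branch at $P$ on $U$. By (P1), the algebras $L_P\otimes F_P$ and $L_U$ are induced by an \'etale $F$-algebra $L$. By (P2), $L$ splits $B$, and we take $z=[L]$.
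\end{proof}

Call $\X$ \emph{adapted} to $B=\Phi(f_1,\dots,f_m)$ if it is regular and the union of $X$ with the supports of the divisors of the $f_j$ has strict normal crossings. Such models exist (\cite{Lip78}, \cite[p.~193]{Lip75}). The next lemma shows that on an adapted model, a point with only one branch imposes no condition.

\begin{lem}\label{leaf}
If $\X$ is adapted to $B$, then $C(F_P^h)\to C(F_\wp^h)$ is surjective for every branch $\wp$ at $P$.
\end{lem}

\begin{proof}
Choose parameters $\pi,\delta$ at $P$ such that $\wp=(\pi)$ and each $f_j$ is a unit times a monomial in $\pi,\delta$. Let $\tilde F$ be generated over $F_P^h$ by the strict henselization and the $\ell$-power roots of $\pi$ and $\delta$. Then $B$ is inflated from $\operatorname{Gal}(\tilde F/F_P^h)=\Z_\ell(1)^2\rtimes G_{\kappa(P)}$.

The field $F_\wp^h$ has a henselian valuation with residue field $\kappa(P)$ and value group free on the values of $\pi,\delta$. So its absolute Galois group maps onto $\operatorname{Gal}(\tilde F/F_P^h)$ with kernel of order prime to $\ell$. Let $M$ be a splitting field over $F_\wp^h$, and put $M_0=M\cap\tilde F$. Inflation from $\operatorname{Gal}(\tilde F/M_0)$ to $G_M$ is injective, so $M_0$ splits $B$. As $M_0\otimes F_\wp^h$ is a subfield of $M$, the class $[M]$ is a multiple of the image of $[M_0]$.
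\end{proof}

\section{Splitting classes on nodal curves}

In this section we compare the nodal invariants with the ordinary ones. Given $\kappa,\beta,\gamma$, consider the family $\beta+(x)\gamma$ over the rational function field $\kappa(x)$. Using the chart $(\kappa,x)$ at both $x=0$ and $x=\infty$, a cycle $w\in C(\kappa(x))$ has germs $w_0,w_\infty\in T$. Put
\[T_0=\{w_0-w_\infty\mid w\in C(\kappa(x))\}\subseteq T.\]
We write $\equiv$ for congruence modulo the subgroup $T_0$.

\begin{lem}\label{move}
Suppose that a nodal family has a cycle $z$ of degree $N$ with $z_v\equiv z_{v'}$ at every node. Then its nodal index divides $N$.
\end{lem}

\begin{proof}
Let $S$ be the set of places occurring in nodes. Fix a node $(v,v')$ and $\tau\in T_0$. It suffices to find a cycle of degree zero with germ $\tau$ at $v$ and germ $0$ at the other places in $S$. For this we may assume that $E$ is a field and that $x\in E$. We may also replace $\kappa$ by the separable closure of $k$ in it, which changes neither $T$ nor $T_0$. Then $\kappa$ embeds in the henselization of $E$ at $v$.

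Write $\tau=w_0-w_\infty$. After subtracting $e_x(w_\infty)$ from $w$, we have $w_0=\tau$ and $w_\infty=0$, and so $\deg w=0$. Choose a finite subextension $D/E$ of the henselization that contains $\kappa$ and over which $B=\beta+(x)\gamma$. It has a place $q$ over $v$ with $D_q=E_v$. By weak approximation there is an $h\in D^\times$ that is a unit at $q$, such that $xh^\ell$ has a pole at every other place of $D$ over $S$.

The embedding $\kappa(x)\to D$ given by $x\mapsto xh^\ell$ takes $\beta+(x)\gamma$ to $B_D$. The restriction of $w$ along it has germ $\tau$ at $q$, and vanishes at the other places over $S$. Its transfer to $E$ is the desired cycle.
\end{proof}

\begin{lem}\label{norm}
Suppose that $H^i$ vanishes for all finite extensions of a field $\lambda$, and let $\gamma$ be a finite tuple in $H^{i-1}(\lambda)$. Then every $u\in\lambda^\times$ is, up to an $\ell$-th power, a norm from an \'etale $\lambda$-algebra that splits $\gamma$.
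\end{lem}

\begin{proof}
By transitivity of norms and induction on the number of symbols needed to write $\gamma$, we may assume that $\gamma$ is one nonzero symbol. We have $(u)\gamma=0$, and for $i=2$ the conclusion is classical. In characteristic zero, the annihilator of a nonzero symbol in Milnor $K$-theory modulo $\ell$ is the ideal generated by the norms from finite extensions that split the symbol \cite[Theorem~0.1(b)]{WZ}. By the projection formula, this gives the assertion.

In positive characteristic, lift $u$ and $\gamma$ to a complete discretely valued field of characteristic zero with residue field $\lambda$ and uniformizer $\pi$. The product of the lifts is still zero, so $(\tilde u)$ is a sum of norms from splitting fields. Multiply by $(\pi)$ and take residues. Since residues commute with norms, $(u)$ is a sum of norms from the residue fields of those splitting fields. These split $\gamma$, and so do their maximal separable subextensions.
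\end{proof}

\begin{prop}\label{nodal}
The inequalities of Theorem~\ref{main}(c) hold. Moreover, if $\sd(k)=0$ then $\nd(k)=\sd(k(x))$.
\end{prop}

\begin{proof}
Put $a=\sd(k)$ and $b=\sd(k(x))$, which we may assume to be finite. Consider a nodal family over $k$. A node with $\beta=0$ and $\gamma=0$ imposes no condition, since there $T\cong\Z$ via the degree. At any other node, choose a cycle $\sum n_W[W]$ of degree $\ell^a$ for the family $\beta$ over $\kappa$, and set
\[c=\sum n_W\gen{W,1}\in T,\qquad\deg c=\ell^{a+1}.\]
There is a cycle $z\in C(E)$ of degree $\ell^b$. By \eqref{swap}, both germs of $\ell^{a+1}z$ at the node equal $\ell^bc$. Thus $\nd(k)\le a+b+1$. To save one factor of $\ell$, we prove two congruences for generators of $T$:
\begin{align}
\ell^a\gen\lambda&\equiv([\lambda:\kappa]/\ell)\,c,\label{c1}\\
\ell^a\gen{\lambda,u}&\equiv[\lambda:\kappa]\,c\qquad\text{if }\beta_\lambda=0.\label{c2}
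\end{align}

For \eqref{c1}, put $n=[\lambda:\kappa]$. This is divisible by $\ell$, since $\lambda$ splits a nonzero class. Let $q(y)$ be the monic minimal polynomial of a primitive element of $\lambda/\kappa$. Regard $W(y)$ as a separable extension of $\kappa(x)$ via $x=q(y)$. It splits $\beta$ by the choice of $W$. It splits $(x)\gamma$ by the projection formula, because $q(y)$ is a norm from $\lambda(y)$ and $\gamma_\lambda=0$. It is unramified over $x=0$, with fiber $W\otimes\lambda$, so its germ there is $[W:\kappa]\gen\lambda$. At infinity it gives the field $W((1/y))$, in which $q(y)$ is an $\ell$-th power; so its germ there is $(n/\ell)\gen{W,1}$. Multiplying by $n_W$ and summing gives \eqref{c1}.

For \eqref{c2}, note that $[\lambda]\mapsto\gen{\lambda,1}$ is a homomorphism from the cycles of $\beta$ over $\kappa$ to $T$. Hence $\ell^a\gen{\lambda,1}=[\lambda:\kappa]c$ by \eqref{swap}. It remains to show that $\ell^a\gen{\lambda,u}\equiv\ell^a\gen{\lambda,1}$, where we may assume that $u$ is not an $\ell$-th power. If $a\ge1$, this follows from
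\[\ell\gen{\lambda,u}=\gen{\lambda(\sqrt[\ell]u),1}=\ell\gen{\lambda,1}.\]
If $a=0$, Lemma~\ref{norm} lets us take $u=N_{M/\lambda}(w)$, where $M$ splits $\gamma$. Let $h\in\lambda(x)$ be the norm of $(x+w)/(x+1)$. Then $(h)\gamma=0$, $h(0)=u$ and $h(\infty)=1$. So $\lambda(x)(\sqrt[\ell]{hx})$ is a splitting field with germs $\gen{\lambda,u}$ and $\gen{\lambda,1}$. This proves \eqref{c2}.

Now suppose that the fields occurring in $z$ also split $\beta$ after completion at both places of each node. By the proof of Lemma~\ref{tight}, the germs of $z$ then involve only generators with $\beta_\lambda=0$. By \eqref{c1} and \eqref{c2}, both germs of $\ell^az$ at a node are congruent to $\ell^{b-1}c$. By Lemma~\ref{move}, the nodal index divides $\ell^{a+b}$.

If $a=0$, the supposition holds because $\beta=0$; this gives the last assertion. If $\sd=\gssd^i$, we can always arrange it. Indeed, $H^i(E)\to H^i(E_v)$ is onto by the norm residue theorem. So we may enlarge $B$ by preimages of the members of $\beta$ at each place of each node, and take for $z$ a cycle of degree $\ell^b$ for the enlarged family.
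\end{proof}

\section{Passing to the closed fiber}

From now on, $K$ is a complete discretely valued field with residue field $k$ and uniformizer $t$.

\begin{prop}\label{upper}
We have $\sd(K(x))\le\nd(k)+1$ and $\gssd^{i+1}(K(x))\le\gnsd^i(k)$.
\end{prop}

\begin{proof}
Let $B=\Phi(f_1,\dots,f_m)$ be a family of degree $i$ or $i+1$ over a one-variable function field $F/K$. We include $-1$ among the $f_j$. Choose an adapted model $\X$, and let $S$ be the set of points lying on two components of $X$. Consider the semilocal ring of $\X$ at $S$ and at one more closed point on each component. It is factorial, so the ideal of $X$ in it has a generator $f$.

For a generic point $\eta$ of $X$, put $g_j=f_jf^{-v_\eta(f_j)}$. This is a unit at $\eta$, and as $\eta$ varies its residues give a unit $\bar g_j$ of $E=\prod_\eta\kappa(\eta)$. At $P\in S$, choose parameters $x,x'$ with $f=xx'$, and write
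\[f_j=u_jx^{c_j}f^{b_j},\qquad u_j\in\OO_{\X,P}^\times.\]
Then $g_j=u_jx^{c_j}$ for the component $x'=0$, and $g_j=u_j(1/x')^{c_j}$ for the component $x=0$. Using $(x)(x)=(x)(-1)$, any sum of $i$-fold products of the $(u_jx^{c_j})$ expands as $\beta+(x)\gamma$, where $\beta,\gamma$ involve only the $(u_j)$. The same expansion is valid for any other element in place of $x$. Hence every family of such sums in the $(\bar g_j)$ is a nodal family, with one node for each $P\in S$.

For the first inequality, let $B$ have degree $i$. Take an admissible cycle $\bar z$ of degree $N=\ell^{\nd(k)}$ for $\bar B=\Phi(\bar g_1,\dots,\bar g_m)$. The field $F_\eta(\sqrt[\ell]f)$ has residue field $\kappa(\eta)$, and over it $B$ is the unramified lift of $\bar B$. Lift $\bar z$ to this field by \eqref{lift}.

Let $P\in S$, and let $\tau$ be the common germ of $\bar z$ there. Over $F_P^h(\sqrt[\ell]f)$, the elements $x$ and $1/x'$ agree modulo $\ell$-th powers, and $(\OO_{\X,P}^h,x)$ is a chart for $B$. The cycle $e_x(\tau)=e_{1/x'}(\tau)$ agrees with the lift of $\bar z$ over $F_\wp^h(\sqrt[\ell]f)$, for both branches $\wp$ at $P$. Transferring all these cycles down gives compatible cycles $z_\eta$ and $z_P$ of degree $\ell N$. Each remaining closed point has one branch, so Lemma~\ref{leaf} supplies a compatible cycle there. By Proposition~\ref{patch}, $\ind(B)$ divides $\ell N$.

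For the second inequality, let $B$ have degree $i+1$. Let $\bar B$ consist of all $i$-fold products of the $(\bar g_j)$, with repetitions allowed. Take an admissible cycle $\bar z$ of degree $N=\ell^{\gnsd^i(k)}$. We use the following remark. Suppose that over some extension of $F$, all the $(f_j)$ lie in $V+\Z(f)$, where $V$ is a subgroup of $H^1$ that contains $(-1)$ and satisfies $V^i=0$. Then the members of $B$ lie in $V^{i+1}+(f)V^i=0$. In particular, the unramified lift of a splitting field of $\bar B$ splits $B$. So $\bar z$ lifts directly to cycles $z_\eta\in C(F_\eta)$ of degree $N$.

As before, it remains to find a compatible cycle at each $P\in S$. Since $\bar z$ is admissible, it suffices to treat a single generator of $T$. That is, we need a splitting algebra of $B$ over $\Omega=F_P^h$ that induces the lift of that generator on both branches. For $\gen\lambda$ we take $\Omega_\lambda$. It splits $B$ by the remark, with $V$ spanned by the $(u_jx^{c_j})$.

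For $\gen{\lambda,u}$, put $y=\tilde ux$, $y'=\tilde u/x'$ and $h=y+x'^{\,\ell}y'$ in $\Omega_\lambda$. Then $h/y$ has residue $1$ on the branch $x'=0$, and $h/(x'^{\,\ell}y')$ has residue $1$ on the branch $x=0$. So $\Omega_\lambda[\sqrt[\ell]h]$ induces the required algebras on the branches. Let $V$ be spanned by the $(u_j\tilde u^{-c_j})$. Substituting $\tilde u^{-1}$ for $x$ in the expansions above, the condition $\beta_\lambda=(u)\gamma_\lambda$ gives $V^i=0$. Since $f=y/y'$, all the $(f_j)$ lie in $V+\Z(y)+\Z(y')$. Hence over $\Omega_\lambda$ every member of $B$ is a multiple of $(y)(y')$. This product vanishes over $\Omega_\lambda[\sqrt[\ell]h]$, by the Steinberg relation for $y/h+x'^{\,\ell}y'/h=1$.

Lemma~\ref{leaf} and Proposition~\ref{patch}, applied in degree $i+1$, now show that $\ind(B)$ divides $N$.
\end{proof}

\section{Proof of the main theorem}\label{proofsec}

It remains to bound the nodal invariants by $\sd(K(x))$. We first dispose of inseparability. Call a nodal family over $k$ \emph{separable} if each factor of $E$ is the function field of a smooth projective $k$-curve, and the residue fields at the nodes are separable over $k$.

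\begin{lem}\label{sep}
For every nodal family over $k$, there is a separable nodal family over a finite extension of $k$ with the same number of members and the same nodal index.
\end{lem}

\begin{proof}
We may assume that $\operatorname{char}(k)=p>0$. All extensions below are purely inseparable, and so leave the groups of cycles unchanged.

For a large enough finite purely inseparable extension $k'/k$, the compositum $E_j'=E_jk'$ of each factor $E_j$ with $k'$ is the function field of a smooth projective $k'$-curve, and the residue fields at the nodes are separable over $k'$. The identification of residue fields at each node extends uniquely. In each $E_j'$, choose a separating element that is a uniformizer at all places occurring in nodes. By adjoining suitable $p$-power roots of these elements, we make all the degrees $[E_j':E_j]$ equal, without changing those residue fields. Enlarge $k'$ so that the curves are again smooth. The degrees stay equal, because each $E_j'$ is separable over $k'$.

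The two places of a node now have the same residue degree in $E'/E$, and hence the same ramification index $e$, a power of $p$. After enlarging $k'$ once more, we can choose uniformizers $\tilde x,\tilde x'$ such that $x/\tilde x^e$ and $x'/\tilde x'^{\,e}$ have residue $1$. These define a node with data $(\beta,e\gamma)$. On both sides the Kummer character of the chart has been multiplied by the same unit $e^{-1}$ of $\Z/\ell\Z$. So the admissible cycles are unchanged.
\end{proof}

\begin{prop}\label{smooth}
We have $\nd(K)\le\sd(K(x))$.
\end{prop}

\begin{proof}
Let $(E,B)$ be a nodal family over $K$. By Lemma~\ref{sep}, after replacing $K$ by a finite extension we may assume that it is separable.

\emph{Step 1: Discs around the nodes.} Choose $y\in E$, separating in each factor, such that $y/x$ has residue $1$ at $v$ and $y/x'$ has residue $1$ at $v'$, for every node. Then $E$ is an \'etale algebra over $A=K(y)$, and $E_v\cong\kappa((y))\cong E_{v'}$. On the model $\mathbb P^1_{\OO_K}$ of $A$, let $O$ be the point $y=0$ of the closed fiber, $U$ its complement, and $\wp$ the branch at $O$. Thus $A_O=\Frac\OO_K[[y]]$.

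If $y$ is replaced by $y/t^{\ell n}$ and $n$ grows, the fields $A_O$ increase. Their union is the field of convergent Laurent series, which is henselian with completion $K((y))$. So after such a replacement we may assume the following. For each node, $E\otimes A_O$ has two factors isomorphic to $\kappa A_O=\Frac\OO_\kappa[[y]]$, contained in $E_v$ and in $E_{v'}$, over which $B$ equals $\beta+(y)\gamma$ and $\beta+(1/y)\gamma$ respectively. Let $P_v,P_{v'}$ be the corresponding points of the normalization $\X$ of $\mathbb P^1_{\OO_K}$ in $E$.

\emph{Step 2: Smoothing.} For each node, regard $G=\kappa(\xi)$ as an extension of $A$ via $y=\xi+\xi'$, where $\xi'=t^\ell/\xi$. Equip it with the family $\beta+(\xi)\gamma$. The normalization $\mathscr Y$ of $\mathbb P^1_{\OO_K}$ in $G$ is the projective conic $\xi\xi'=t^\ell$ over $\OO_\kappa$. Its closed fiber consists of two lines, meeting at the unique point $P$ over $O$.

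By Hensel's lemma, $G\otimes A_\wp\cong\kappa A_\wp\times\kappa A_\wp$, where $\xi/y$ has residue $1$ in the first factor and $\xi'/y$ has residue $1$ in the second. This identifies $G\otimes A_\wp$ with the product of the two factors of $E\otimes A_\wp$ at $P_v$ and $P_{v'}$, and the identification respects the families.

In $E\otimes A_O$, replace the two factors belonging to each node by $G_P=G\otimes A_O$. By (P1), the result patches with $E\otimes A_U$ to give an \'etale $A$-algebra $E'$. By (P2), the families patch to a family $B'$ over $E'$, with the same number of members as $B$. Choose a cycle $z'\in C(E')$ of degree $N=\ell^{\sd(K(x))}$.

\emph{Step 3: Cutting.} Let $\X'$ be the normalization of $\mathbb P^1_{\OO_K}$ in $E'$. By construction, $\X$ and $\X'$ have the same fields and families at their generic points, branches and closed points, except that each pair $P_v,P_{v'}$ is replaced by one point with field $G_P$. These identifications are $A$-linear. By (P4), they restrict to the henselian versions of the fields, and they respect the families there as well.

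On the two copies of $\kappa A_\wp^h$ belonging to a node, the charts $(\kappa,y)$ and $(\kappa,1/y)$ are tight, by (T2). So the restrictions of $z'$ to these fields are
\[e_y(\tau)=e_\xi(\tau)\qquad\text{and}\qquad e_{1/y}(\tau')=e_\xi(\tau')\]
for some $\tau,\tau'\in T$. We apply Proposition~\ref{patch} twice.

On $\X$, take $e_y(\tau)$ at $P_v$, take $e_{1/y}(\tau')$ at $P_{v'}$, and take the restrictions of $z'$ at all other points. We obtain a cycle $z\in C(E)$ of degree $N$. Since the fields at $P_v$ and $P_{v'}$ lie in $E_v$ and $E_{v'}$, its germs are $z_v=\tau$ and $z_{v'}=\tau'$.

On $\mathscr Y$, take the restriction of $z'$ at $P$. Take $e_\xi(\tau)$ at the other points of the line $\xi'=0$, and $e_\xi(\tau')$ at the other points of the line $\xi=0$. The points at infinity of these lines have complete local rings $\OO_\kappa[[1/\xi]]\subset\kappa((1/\xi))$ and $\OO_\kappa[[1/\xi']]\subset\kappa((\xi))$. So we obtain $w\in C(\kappa(\xi))$ with $w_\infty=\tau$ and $w_0=\tau'$.

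Thus $z_v\equiv z_{v'}$ at every node. By Lemma~\ref{move}, the nodal index divides $N$.
\end{proof}

To compare $\nd(k)$ with $\nd(K)$, we need to relate the behavior of a cycle at the center of a disc to its behavior at the boundary.

\begin{lem}\label{disc}
Let $\OO$ be a complete discrete valuation ring with uniformizer $t$, residue field $\kappa$ and fraction field $\tilde\kappa$. Let $\Omega=\Frac\OO[[y]]$, and let $\widehat\Omega_t,\widehat\Omega_y$ be its completions at $t$ and at $y$. Consider the family $\beta+(x)\gamma$, where $x=y^{\pm1}$ and $\beta,\gamma$ are defined over $\kappa$. Then $e_x$ identifies $T=T(\kappa,\beta,\gamma)$ with both $C(\widehat\Omega_t)$ and $C(\widehat\Omega_y)$. The two images in $T$ of any $z\in C(\Omega)$ are congruent modulo $T_0$.
\end{lem}

\begin{proof}
Put $\tilde T=T(\tilde\kappa,\beta,\gamma)$. Unramified lifting gives a map $T\to\tilde T$, and the chart $(\tilde\kappa,x)$ gives a map $\tilde T\to C(\widehat\Omega_t)$. The second map is bijective by (T2), and the composite is bijective by (T1) and \eqref{lift}. Hence $T\cong\tilde T$. Also $\tilde T\cong C(\widehat\Omega_y)$ by (T1).

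Starting from the divisor $ty=0$ on $\operatorname{Spec}\OO[[y]]$, we will repeatedly blow up crossing points. At each stage the total transform is a chain of regular curves. Each crossing point $Q$ has residue field $\kappa$, and has parameters that form a basis of the group of Laurent monomials in $t,y$. Let $R_Q$ be the complete local ring at $Q$. Call $Q$ \emph{good} if the restriction of $z$ to $\Frac R_Q$ equals $e_x(\tau_Q)$ for some $\tau_Q\in T$. We claim that blowing up the points that are not good leads, after finitely many steps, to a chain with only good crossing points.

Otherwise, by K\"onig's lemma, there is an infinite sequence of points that are not good, each lying over the previous one. The union $R_\infty$ of their rings $R_Q$ is a henselian local domain with residue field $\kappa$. A nonzero element of $R_Q$ is a finite sum of distinct monomials with unit coefficients, as one sees by expanding it and grouping the terms under the minimal monomials. Any two monomials become comparable under divisibility further along the sequence. Indeed, a blow-up replaces the exponents $(a,b)$ of their ratio by $(a+b,b)$ or $(a,a+b)$, and this lowers $|a|+|b|$ as long as the signs remain opposite. So every nonzero element of $R_\infty$ is a unit times a monomial, and $R_\infty$ is a valuation ring whose value group is free on the values of $t,y$. By (T2), $z$ lies in $e_x(\tilde T)=e_x(T)$ over $\Frac R_\infty$. This already holds at a finite stage, a contradiction.

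So assume that all crossing points are good. The completion of $\Frac R_Q$ along an end curve of the chain is $\widehat\Omega_t$ or $\widehat\Omega_y$. Hence the first and last $\tau_Q$ are the two images of $z$. It remains to show that $\tau_Q\equiv\tau_{Q'}$ when $Q,Q'$ lie on the same exceptional curve $V$.

Choose a basis $\sigma,\theta$ of the monomials such that $\sigma$ is a uniformizer along $V$ and $\theta$ is a coordinate on $V\cong\mathbb P^1_\kappa$. After inverting $\theta$ if necessary,
\[t=\sigma^b\theta^c,\qquad x=\sigma^a\theta^d,\qquad b>0,\qquad bd-ac=1.\]
Complete $\Omega$, $\Frac R_Q$ and $\Frac R_{Q'}$ along $V$. To each completion adjoin $\theta_1=\theta^{1/b}$, and then an $\ell$-th root of the uniformizer $\sigma\theta_1^c$. The resulting residue fields are $\kappa(\theta_1)$ and its completions at $0$ and $\infty$. Since $x=\theta_1(\sigma\theta_1^c)^a$, we now have $e_x=e_{\theta_1}$, and the family is the unramified family $\beta+(\theta_1)\gamma$. By \eqref{lift}, $z$ determines a cycle over $\kappa(\theta_1)$. Its germs at $0$ and $\infty$ are $\tau_Q$ and $\tau_{Q'}$ in some order, so these are congruent.
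\end{proof}

\begin{prop}\label{lower}
We have $\nd(k)\le\nd(K)$.
\end{prop}

\begin{proof}
Let $(E,B)$ be a nodal family over $k$. Every finite extension of $k$ is the residue field of a finite extension of $K$, so by Lemma~\ref{sep} we may assume that the family is separable. Lift the smooth projective curve of each factor of $E$ to a smooth projective $\OO_K$-curve \cite[III, Corollaire~7.4]{SGA1}, and let $\tilde E$ be the product of the function fields.

On each lifted curve, let $R$ be the semilocal ring at the closed points that occur in nodes; if there are none, use any one closed point. Then $R/tR$ is a principal ideal domain. Choose generators of its maximal ideals that agree with the given uniformizers to first order. By multilinearity we can write $B=\Phi(f_1,\dots,f_m)$, where each $f_j$ is one of these generators or a unit of $R/tR$. Lifting the $f_j$ to $R$ defines a family $\tilde B$ over $\tilde E$. At the generic points of the closed fibers it is unramified, with reduction $B$.

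At a point belonging to a node, the complete local ring is $\OO_{\tilde\kappa}[[y]]$. Here $\tilde\kappa/K$ is the unramified lift of $\kappa$, and $y$ lifts the chosen generator. Over the fraction field of this ring, $\tilde B$ equals $\beta+(y)\gamma$ or $\beta+(1/y)\gamma$, according to the side of the node. The places $y=0$ therefore make $(\tilde E,\tilde B)$ a nodal family over $K$.

Let $z$ be an admissible cycle for this family, of degree $N=\ell^{\nd(K)}$. By \eqref{lift} it reduces to a cycle $\bar z\in C(E)$ of degree $N$. In the notation of Lemma~\ref{disc}, the germs of $\bar z$ are the images of $z$ in the groups $C(\widehat\Omega_t)$, while the germs of $z$ are its images in the groups $C(\widehat\Omega_y)$. The latter agree at each node, so that lemma gives $\bar z_v\equiv\bar z_{v'}$. By Lemma~\ref{move}, the nodal index of $(E,B)$ divides $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
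Proposition~\ref{smooth} and the trivial reverse inequality give $\nd(K)=\sd(K(x))$. Together with Propositions~\ref{upper} and~\ref{lower}, this proves (a) and (b). Part (c) and the first case of (d) are Proposition~\ref{nodal}. The second case of (d) is the equality in (a), with $k$ in place of $K$.
\end{proof}

\section{Bounds in higher rank}

Let $k=k_0,k_1,\dots,k_r$ be a tower as in the introduction. Theorem~\ref{main}(a) compares $\nd(K)$ directly with $\nd(k)$. So the loss in Theorem~\ref{main}(c) is incurred only once, at the bottom of the tower.

\begin{thm}\label{rank}
Let $F$ be a one-variable function field over $k_r$. Then
\[\sd(F)\le\nd(k)+r\qquad\text{and}\qquad\gssd^{i+j}(F)\le\gnsd^i(k)+r-j\quad\text{for }0\le j\le r.\]
In particular, Theorem~A holds. Moreover, for $r\ge2$,
\[\sd(k_{r-1}(x))\le\sd(k_r(x))\le\sd(k_{r-1}(x))+1.\]
\end{thm}

\begin{proof}
By Theorem~\ref{main}(a) and (b), each step of the tower satisfies
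\[\nd(k_n)\le\nd(k_{n-1})+1\qquad\text{and}\qquad\gnsd^{i+1}(k_n)\le\gnsd^i(k_{n-1}),\]
in every degree $i\ge2$. Also $\sd(F)\le\sd(k_r(x))\le\nd(k_r)$. Using the first inequality at every step gives the first bound. Using the second at $j$ of the steps and the first at the others gives the second bound. Theorem~A follows by Theorem~\ref{main}(c) and (d), and the last assertion by Theorem~\ref{main}(a) and (d).
\end{proof}

For instance, suppose that $c=\cd(k)$ is finite. Then $\gnsd^{c+2}(k)=0$ and $\cd(F)=c+r+1$, and so
\begin{equation}\label{cdbound}
\gssd^m(F)\le\cd(F)-m+1\qquad\text{for }c+2\le m\le\cd(F)+1.
\end{equation}
The corresponding bound in \cite[Theorem~6.4]{HHK23} is quadratic in $\cd(F)-m$. For $r=1$ and $m=c+2$, the bound \eqref{cdbound} is the prime period case of the period-index theorem of \cite{DPSU}.

\section{Applications}

We now compute $\gssd^m$ exactly for fields considered in \cite[Section~8]{HHK23}. The lower bounds come from a standard valuation argument.

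\begin{lem}\label{val}
If $F$ has a valuation with value group $\Gamma\cong\Z^n$, then $\gssd^m(F)\ge n-m+1$ for $1\le m\le n$.
\end{lem}

\begin{proof}
Choose $t_1,\dots,t_n\in F^\times$ whose values form a basis of $\Gamma$, and let $B$ consist of the $m$-fold products of distinct $(t_j)$. Let $L$ be a splitting field, and let $w$ be an extension of the valuation to $L$, with value group $\Gamma'\cong\Z^n$. Since $w(a)\wedge w(1-a)=0$ for $a\ne0,1$, the norm residue theorem gives a map $H^m(L)\to\bigwedge^m(\Gamma'/\ell\Gamma')$ induced by $w$. As $B_L=0$, the image of $\Gamma$ in $\Gamma'/\ell\Gamma'$ has dimension less than $m$. So $\ell^{n-m+1}$ divides $[\Gamma':\Gamma]$, which divides the degree of the corresponding extension of henselizations. Summing over $w$ shows that $\ell^{n-m+1}$ divides $[L:F]$.
\end{proof}

\begin{prop}\label{exact}
Let $F$ be a one-variable function field over $k_r$, and let $3\le m\le r+3$.
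\begin{enumerate}
\item[(a)] If $k$ is the function field of a complex curve, then $\gssd^m(F)=r+3-m$.
\item[(b)] If $k$ is a global function field, or if $k$ is a totally imaginary number field and $\ell=2$, then $\gssd^m(F)=r+4-m$.
\end{enumerate}
\end{prop}

\begin{proof}
In (a), the upper bound is \eqref{cdbound} with $c=1$. In (b) we have $\cd(k)=2$, and $\gssd^3(k(x))=1$ by \cite[Proposition~8.3]{HHK23}. So $\gnsd^3(k)=1$ by Theorem~\ref{main}(d), and Theorem~\ref{rank} gives the upper bound.

For the lower bounds, compose a place of $F/k_r$ with the valuations of the tower, and then with a discrete valuation on the resulting finite extension of $k$. This gives a valuation with value group $\Z^{r+2}$, and Lemma~\ref{val} proves (a).

In case (b) this valuation has a finite residue field, which we may take to have characteristic different from $\ell$, and we must gain one more factor of $\ell$. Let $F^h$ be the henselization. Every finite extension $L$ of $F^h$ again has value group $\Z^{r+2}$ and a finite residue field. After replacing $F$ by a finite extension, we may assume that $-1$ is an $\ell$-th power. Then by Witt's theorem, applied $r+2$ times, $H^*(L)$ is the exterior algebra on $H^1(L)$, which has dimension $n=r+3$. Choose $t_1,\dots,t_n\in F^\times$ giving a basis of $H^1(F^h)$, and let $B$ consist of their $m$-fold products. If $L/F^h$ splits $B$, then the image of $H^1(F^h)$ in $H^1(L)$ has dimension less than $m$. By Kummer theory, $\ell^{n-m+1}$ divides $[L:F^h]$. So $\ell^{n-m+1}$ divides the index of $B$ over $F^h$, and hence over $F$.
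\end{proof}

In case (b), $F$ has dimension $r+3$ in the sense of \cite[Section~2]{HHK23}. The value found above is thus $\dim(F)-m+1$, the bound asked about there. For $m=3$ it equals $\gssd^3(k)+\gssd^3(k(x))+r$, so the term $r$ in the first inequality of Theorem~A cannot be lowered.

For example, let $k$ be a global function field. For $r=1,2,3$, the bounds on $\gssd^3(F)$ in \cite{HHK23} are $3,6,10$ if $\ell$ is odd and $4,8,13$ if $\ell=2$. The true values are $2,3,4$ in both cases.

\end{document}
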